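\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztwo}{\Z/2\Z}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
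\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\FDA}{\mathcal{F}_{\mathrm{DA}}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\spinc}{\mathrm{spin}^c}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\title{Donaldson's TQFT, bordered gradings, and the spin representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hom, Lidman and Watson that bordered
Floer homology categorifies Donaldson's TQFT, with Hochschild homology lifting
the trace. The required $\Ztwo$-grading is obtained by letting the
non-commutative grading group act on the exterior algebra of a surface by
Clifford multiplication.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

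The generators of a Heegaard Floer complex are the terms in the expansion of a
determinant, that of the intersection matrix of the $\alpha$- and
$\beta$-curves. For a closed three-manifold $Y$, the signs of these terms give
the $\Ztwo$-grading on $\HF(Y)$. This is why the Euler characteristic of
$\HF(Y)$ counts $H_1(Y)$ when that group is finite. A weighted count of the same
kind recovers the Alexander polynomial from knot Floer homology
\cite{OSknot,Rasmussen}.

In the bordered theory of Lipshitz, Ozsv\'ath and Thurston \cite{LOT,LOTbi} the
intersection matrix is rectangular, and the generators are the terms of its
maximal minors. One therefore expects the Euler characteristic to be a
Pl\"ucker point. The obstacle is that the bordered invariants come graded by
sets on which a non-commutative group acts, and not by signs.

\begin{question}\label{q}
Is there a direct way to pass from the non-commutative grading to the signs in
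these minors?
\end{question}

We answer this with a linear representation of the grading group, and deduce
the main theorem of Hom, Lidman and Watson \cite{HLW}.

\subsection{The categorification theorem}
Homology is taken with integer coefficients and Floer homology with
$\mathbb{F}_2$ coefficients. As in \cite{HLW}, surfaces are connected, oriented
and of positive genus. Let $W$ be a connected cobordism with
$\partial W=-F_0\amalg F_1$ and $H_1(W,\partial W)=\Z$. Donaldson
\cite{Donaldson} assigns to $W$ a map, defined up to sign,
\[
\FDA(W)=\bigoplus_i\alpha_{i,W},\qquad
\alpha_{i,W}\colon\Lambda^{k_0+i}H_1(F_0)\to\Lambda^{k_1+i}H_1(F_1),
\]
where $k_0,k_1$ are the genera; see also \cite{FN}. Once the boundary
components are parameterized and joined by a framed arc, bordered Floer homology
assigns to $W$ a bimodule $\CFDA(W)=\bigoplus_i\CFDA(W,i)$. Tensoring with it
carries type D structures over $\cA(-F_0)$ to type D structures over
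$\cA(-F_1)$. We write $K_0(\CFDA(W))$ for the induced map of Grothendieck
groups.

Suppose that $K$ is a knot in an integer homology sphere $Y$ with Seifert
surface $F^\circ$. Put $F=F^\circ\cup D^2$ and
$W=(Y\smallsetminus\nu(F^\circ))\cup(D^2\times I)$. We use one parameterization
of $F$ for both boundary components, and the product framed arc in
$D^2\times I$. Write $\Delta_K(t)=\sum a_it^i$ for the symmetrized Alexander
polynomial, with $\Delta_K(1)=1$.

\begin{theorem}[Hom--Lidman--Watson]\label{thm:main}
For every such $(Y,K,F^\circ)$ and every $i\in\Z$, the following diagram
commutes:
\[
\begin{CD}
\CFDA(W,i) @>{\HH_*}>> \HFK(Y,K,i)\\
@V{K_0}VV @VV{(-1)^i\chi}V\\
\alpha_{i,W} @>{(-1)^i\Tr}>> a_i.
\end{CD}
\]
\end{theorem}

The bimodule may be computed from any admissible diagram. The sign of $\FDA(W)$
and the overall grading shift of $\CFDA(W)$ are fixed once, independently of
$i$. In the top right corner $\HFK(Y,K,i)$ is graded by the Maslov grading plus
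$i$, modulo $2$, and the top arrow is an isomorphism of graded vector spaces.
The left arrow is a special case of the next result.

\begin{theorem}[Hom--Lidman--Watson]\label{thm:donaldson}
If $W$ is any bordered cobordism with $H_1(W,\partial W)=\Z$, then
$K_0(\CFDA(W))=\pm\FDA(W)$.
\end{theorem}

These statements presuppose a $\Ztwo$-grading, and most of \cite{HLW} is spent
on establishing it. We use the same grading and prove what is needed about it.

\begin{theorem}\label{thm:grading}
The intersection signs in a diagram $\cH$ for a bordered cobordism $W$ define,
up to one overall shift, a $\Ztwo$-grading on $\CFDA(\cH)$ that is compatible
with all structure maps. The relatively graded homotopy type of each $\spinc$
summand is an invariant of $W$.
\end{theorem}

Here is the idea. The unrefined grading group of a pointed matched circle has a
central element $\lambda$ and one generator for each interval between
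consecutive marked points. If we set $\lambda=-1$, neighboring generators
anticommute and all others commute. These are the relations satisfied by the
elements $c_pc_{p+1}^{-1}$ of a Clifford algebra, so the group acts on
$\Lambda^*H_1(F)$. To a generator $\bx$ we attach the signed wedge product
$[\bx]$ of the arcs that it does not occupy. The key fact
(Proposition~\ref{prop:key}) is that
\begin{center}
\emph{the grading of a domain from $\bx$ to $\by$ carries $[\bx]$ to $[\by]$.}
\end{center}
This gives Theorem~\ref{thm:grading}. The sum $\sum[\bx]$ is a Pl\"ucker point,
which gives Theorem~\ref{thm:donaldson}, and taking traces gives
Theorem~\ref{thm:main}. Like the argument of \cite{HLW}, ours reproves that
$\HFK$ categorifies $\Delta_K$, and it yields their application.

\begin{corollary}\label{cor:seifert}
The Seifert form of $F^\circ$ and the Alexander module of $K$ can be recovered
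from $\CFDA(W)$.
\end{corollary}

\subsection{Related work}
The picture behind Theorem~\ref{thm:main} appears, modulo $2$ and for fibered
knots, in \cite[Remark 1.2]{LOTbi}. Petkova \cite{Petkova,PetkovaAbs}, following
\cite{FJR}, introduced the grading by intersection signs on the algebra and on
$\CFD$. She also computed the Grothendieck group and the class of $\CFD$.
Lemmas~\ref{lem:K0} and~\ref{lem:kernel} are her results; we include short
proofs.

In \cite{HLW} the intersection signs are compared with a mod $2$ reduction of
the \emph{refined} grading. This requires a choice of refinement data and a
comparison on the algebra. It then requires, for each domain, a closed diagram
with extra handles and parallel curves, and a computation of the resulting
correction terms. The outcome is transported from $\CFA$ to the other four kinds
of module. Theorem~\ref{thm:donaldson} is reached through type DD bimodules and
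a categorified Hodge duality. Manion and Rutter \cite{MR} recently extended the
linear algebra to sutured cobordisms, but they leave the comparison of gradings
aside.

We keep from \cite{HLW}, and from Huang and Ramos \cite{HR} before them, the
strategy of appealing to the index formula in a closed diagram. However, we
close up only domains that miss the boundary, so no correction terms arise. The
one other domain that we examine is a half-strip, whose signs Petkova had
considered in grading the algebra \cite[Section 7]{Petkova}. We need no
refinement data and no bimodule other than $\CFDA$. The spin representation is
classical, and odd operators on $\Lambda^*H_1$ occur in bordered Floer theory in
\cite{Manion}. We do not know of an earlier use of it to represent the grading
group.

\subsection{Outline}
Section~\ref{sec:linear} contains the linear algebra. In
Section~\ref{sec:bordered} we state the facts that we take from
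\cite{LOT,LOTbi} and construct the grading. Theorems~\ref{thm:main}
and~\ref{thm:donaldson} are proved in Section~\ref{sec:cat}, and
Proposition~\ref{prop:key} in Appendix~\ref{sec:app}. No result of \cite{HLW} or
of \cite{Petkova,PetkovaAbs} is assumed.

\section{Pl\"ucker points, traces, and the Seifert form}\label{sec:linear}

\subsection{Donaldson's map}
Fix ordered bases $e_1,\dots,e_{2k_0}$ of $H_1(F_0)$ and $f_1,\dots,f_{2k_1}$ of
$H_1(F_1)$, with volume elements $\Omega_0$ and $\Omega_1$. For a set $\bs$ of
indices, let $e_\bs$ be the wedge product of the $e_j$, $j\in\bs$, in increasing
order. Let $e_\bs^\perp$ be the signed monomial with
$e_\bs\wedge e_\bs^\perp=\Omega_0$. Define $f_\bt$ and $f_\bt^\perp$ in the same
way. Write $\langle v,u\rangle$ for the coefficient of $\Omega_0$ in
$v\wedge u$, and define an isomorphism
\[
\Upsilon\colon\Lambda^*\big(H_1(F_0)\oplus H_1(F_1)\big)\to
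\Hom\big(\Lambda^*H_1(F_0),\Lambda^*H_1(F_1)\big)
\]
by $\Upsilon(u\wedge u')(v)=\langle v,u\rangle u'$ for
$u\in\Lambda^*H_1(F_0)$ and $u'\in\Lambda^*H_1(F_1)$. Thus
$\Upsilon(e_\bs^\perp\wedge f_\bt)$ is the matrix unit $e_\bs\mapsto f_\bt$.

The kernel $\Gamma$ of $H_1(\partial W)\to H_1(W)$ has rank $k_0+k_1$. Its
Pl\"ucker point $|\Gamma|$ is the wedge product of a basis, and by definition
$\FDA(W)=\Upsilon(|\Gamma|)$. The hypothesis $H_1(W,\partial W)=\Z$ says that
$H_1(\partial W)\to H_1(W)$ is onto.

\subsection{The trace formula}
Let $W$ come from a Seifert surface of genus $k$, so that $F_0=F_1=F$ with the
same basis, and put $H=H_1(F)$. Linking numbers identify
$H_1(W)=H_1(Y\smallsetminus F^\circ)$ with $\Hom(H,\Z)$. The two boundary
inclusions become a Seifert matrix $V$ and its transpose. The matrix $J=V-V^T$
is the intersection form, up to a conventional sign, and has determinant $1$.
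Hence $H_1(W,\partial W)=\Z$ and
\begin{equation}\label{eq:Gamma}
\Gamma=\{(x,y): Vx+V^Ty=0\}=\{(x,y): Jy=V(x+y)\}.
\end{equation}

\begin{proposition}[Donaldson {\cite[Proposition 12]{Donaldson}}]
\label{prop:trace}
For one of the two signs of $\FDA(W)$, we have $(-1)^i\Tr\alpha_{i,W}=a_i$ for
all $i$.
\end{proposition}

\begin{proof}
Apply the map $(x,y)\mapsto x+ty$ to $|\Gamma|$. When $|\bs|=|\bt|$, it sends
$e_\bs^\perp\wedge f_\bt$ to $(-t)^{|\bs|}\delta_{\bs,\bt}\,\Omega_0$. So it
sends $|\Gamma|$ to $\sum_i(-t)^{k+i}\Tr(\alpha_{i,W})\,\Omega_0$. On the other
hand, by \eqref{eq:Gamma} the group $\Gamma$ is parameterized by $u=x+y\in H$,
and $x+ty=J^{-1}(tV-V^T)u$. So the image of $|\Gamma|$ is also
$\pm\det(tV-V^T)\,\Omega_0=\pm t^k\Delta_K(t)\,\Omega_0$.
\end{proof}

\section{The bordered invariants and their gradings}\label{sec:bordered}

\subsection{The algebra}
Let $\cZ$ be a pointed matched circle of genus $k$. Number its marked points
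$1,\dots,4k$ in order, and let $M(p)\in\{1,\dots,2k\}$ label the matched pair
containing $p$. Choose signs $o(p)=\pm1$, opposite on matched points. Let
$e_j\in H_1(F(\cZ))$ be the core of the $j$th handle, oriented from its negative
to its positive foot and closed up in the $0$-handle. We give $-\cZ$ the
opposite signs, so its basis is $-e_1,\dots,-e_{2k}$.

We recall the unrefined grading \cite[Section 3.3]{LOT}. The group $G'(\cZ)$ is
a central extension, by $\langle\lambda\rangle\cong\Z$, of the free abelian
group on the intervals $[p,p+1]$. Its elements are written $(n,\eta)$ with
$n\in\frac12\Z$, and $\lambda=(1,0)$. For $p<q$ put $u_{pq}=(-\frac12,[p,q])$.
Then $u_{pq}u_{qr}=u_{pr}$, and the group is presented by the generators
$\lambda$ and $u_{p,p+1}$ with the following relations: $\lambda$ is central,
and the commutator of $u_{p,p+1}$ and $u_{q,q+1}$ is $\lambda^{\pm1}$ if
$|p-q|=1$ and is trivial otherwise. Orientation reversal gives an
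anti-isomorphism $R\colon G'(\cZ)\to G'(-\cZ)$. Keeping the names of the points,
it satisfies $R(\lambda)=\lambda$ and $R(u_{pq})=\lambda^{-1}u_{qp}^{-1}$.

Each strand diagram $a=(S,T,\phi)$ has a grading $\gr'(a)\in G'(\cZ)$. The
grading is multiplicative, and the differential multiplies it by $\lambda^{-1}$.
A diagram whose only moving strand goes from $p$ to $p+1$ has grading
$u_{p,p+1}$. A basis element of $I(\bs)\cA(\cZ)I(\bt)$ is a sum of diagrams of
equal grading, in each of which $M$ maps $S$ and $T$ bijectively to $\bs$ and
$\bt$.

Let $\varepsilon_j$ be left multiplication by $e_j$ on $\Lambda^*H_1(F(\cZ))$,
let $\iota_j$ be contraction with the dual basis vector, and set
\[
c_p=o(p)\,\varepsilon_{M(p)}+\iota_{M(p)}.
\]
We have $c_p^2=o(p)$, and $c_pc_q=-c_qc_p$ for $p\ne q$; for matched points this
uses $o(p)+o(q)=0$. Each $c_p$ permutes the signed monomials. The operators
$c_pc_{p+1}^{-1}$ and $c_qc_{q+1}^{-1}$ anticommute if $|p-q|=1$ and commute
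otherwise. By the presentation above, $G'(\cZ)$ therefore acts on
$\Lambda^*H_1(F(\cZ))$ through
\[
\sigma(\lambda)=-1,\qquad \sigma(u_{pq})=c_pc_q^{-1}.
\]
If $\bar c_p$ denotes the corresponding operator for $-\cZ$, then
\begin{equation}\label{eq:R}
\sigma(Ru_{pq})=-(\bar c_q\bar c_p^{-1})^{-1}=\bar c_q^{-1}\bar c_p.
\end{equation}

\begin{lemma}\label{lem:algebra}
For each basis element $a\in I(\bs)\cA(\cZ)I(\bt)$ there is $|a|\in\Ztwo$ such
that
\[
\sigma(\gr'(a))\,e_\bt=(-1)^{|a|}e_\bs .
\]
This makes $\cA(\cZ)$ a differential $\Ztwo$-graded algebra. If $(S,T,\phi)$ is
a term of $a$ and $\bar\phi\colon\bs\to\bt$ is the induced bijection of ordered
sets, then $(-1)^{|a|}=\sgn(\bar\phi)\prod_{p\in S}o(p)o(\phi(p))$.
\end{lemma}

\begin{proof}
We claim that any strand diagram with $S=\{p_1,\dots,p_n\}$ satisfies
\[
\sigma(\gr'(S,T,\phi))=c_{p_1}\cdots c_{p_n}\,
(c_{\phi(p_1)}\cdots c_{\phi(p_n)})^{-1}.
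\]
A diagram with a crossing has nonzero differential, and both sides change sign
on passing to a term of the differential. So we may assume that there are no
crossings. Moving the highest strand first, such a diagram is a product of
diagrams in which one strand moves one step. For those the claim is the
definition of $\sigma$, and both sides are multiplicative. This proves the
claim.

If $M$ is injective on $S$, then
$c_{p_1}\cdots c_{p_n}(1)=o(p_1)e_{M(p_1)}\wedge\dots\wedge o(p_n)e_{M(p_n)}$,
and similarly for $T$. This gives both formulas. The function $|\cdot|$ is a
differential grading because $\gr'$ is one and $\sigma(\lambda)=-1$.
\end{proof}

\subsection{Bordered Heegaard diagrams}\label{sub:diagrams}
Let $\cH$ be a genus $g$ bordered Heegaard diagram with one boundary component,
and put $\cZ=-\partial\cH$. Orient each $\alpha$-arc from its negative to its
positive endpoint, and order and orient the circles arbitrarily. Let $U$ be the
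free abelian group on the $\alpha$-curves, with the $j$th arc identified with
$e_j$. Fix a generator $\Omega$ of $\Lambda^{g+k}U$.

For an intersection point $x$, let $\alpha(x)\in U$ be the $\alpha$-curve
through $x$ multiplied by the local sign of $\alpha\cdot\beta$. For a generator
$\bx=(x_1,\dots,x_g)$ with $x_i\in\beta_i$, define signed monomials
$\omega(\bx)$ and $[\bx]$ by
\[
\omega(\bx)=\alpha(x_1)\wedge\dots\wedge\alpha(x_g),\qquad
\omega(\bx)\wedge[\bx]=\Omega .
\]
Only unoccupied arcs appear in $[\bx]$, so $[\bx]\in\Lambda^kH_1(F(\cZ))$. A
different choice of $\Omega$, or of order or orientations of the circles,
changes all the $[\bx]$ by the same sign.

A domain $B\in\pi_2(\bx,\by)$ has a grading
$g'(B)=(-e(B)-n_\bx(B)-n_\by(B),\,\partial^\partial B)\in G'(\partial\cH)$. Here
$e$ is the Euler measure, $n_\bx$ and $n_\by$ are the point measures, and
$\partial^\partial B$ is the part of $\partial B$ in $\partial\cH$. This grading
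is multiplicative under concatenation \cite[Chapter 10]{LOT}. Hence
$h(B)=R(g'(B))\in G'(\cZ)$ satisfies
\begin{equation}\label{eq:concat}
h(B*B')=h(B')\,h(B).
\end{equation}
The answer to Question~\ref{q} is the following statement, which is proved in
Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:key}
For every $B\in\pi_2(\bx,\by)$ we have $\sigma(h(B))[\bx]=[\by]$.
\end{proposition}

\subsection{Bimodules}
Now let $\cH$ be an admissible arced diagram for $W$. Its right and left
boundaries are $\cZ_0$ and $-\cZ_1$, where $\cZ_0$ and $\cZ_1$ parameterize
$-F_0$ and $-F_1$. These circles give bases $e_j$ and $f_j$. Cutting $\cH$ along
its arc gives a diagram $\cH_\dr$ with the same generators and with one boundary
component. It represents the complement $W_\dr$ of the framed arc. We have
$-\partial\cH_\dr=(-\cZ_0)\#\cZ_1$, and in $U$ the right and left arcs are
$-e_j$ and $f_j$. Let $G$ be the subgroup of $G'(-\partial\cH_\dr)$ generated by
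the commuting subgroups $G'(-\cZ_0)$ and $G'(\cZ_1)$. A domain $B$ of $\cH$ is
also a domain of $\cH_\dr$, and $h(B)\in G$.

The right idempotent of a generator $\bx$ of $\CFDA(\cH)$ is the set $\bs(\bx)$
of occupied right arcs. Its left idempotent is the set $\bt(\bx)$ of unoccupied
left arcs. It lies in $\CFDA(\cH,i)$ for $i=|\bs(\bx)|-k_0=|\bt(\bx)|-k_1$. We
use the following facts from \cite[Section 6.5 and Theorem 10]{LOTbi}, written
with left actions.

\begin{enumerate}
\item[(G1)] Two generators lie in the same $\spinc$ summand exactly when a
domain joins them. The summand containing $\bx_0$ is graded by the $G$-set
$\cS=G/P$, where $P=h(\pi_2(\bx_0,\bx_0))$ and $\gr'(\bx)=h(B)P$ for
$B\in\pi_2(\bx_0,\bx)$. This means that if $b\otimes\by$ occurs in
$\delta^1_{n+1}(\bx,a_1,\dots,a_n)$, for basis elements $a_1,\dots,a_n,b$, then
\begin{equation}\label{eq:rule}
\gr'(b)\cdot\gr'(\by)=
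\lambda^{n-1}R\big(\gr'(a_1)\cdots\gr'(a_n)\big)\cdot\gr'(\bx).
\end{equation}
\item[(G2)] For two diagrams of $W$, corresponding nonzero summands are related
by an isomorphism of their $G$-sets and a homotopy equivalence whose terms
satisfy \eqref{eq:rule} with $\lambda^n$ in place of $\lambda^{n-1}$. A summand
that is zero for one diagram is contractible for the other.
\end{enumerate}
(The refined form of (G2) gives this unrefined form on inducing the grading sets
up to $G$.)

Define the \emph{$\Ztwo$-grading} $|\bx|$ by
\begin{equation}\label{eq:def}
[\bx]=(-1)^{|\bx|}\,e_{\bs(\bx)}^\perp\wedge f_{\bt(\bx)} .
\end{equation}
Equivalently, $\Upsilon([\bx])$ sends $e_{\bs(\bx)}$ to
$(-1)^{|\bx|}f_{\bt(\bx)}$ and kills all other monomials.

\begin{lemma}\label{lem:adjoint}
If $\gamma_0\in G'(\cZ_0)$ and $\gamma_1\in G'(\cZ_1)$, then
$\Upsilon\big(\sigma(\gamma_1R(\gamma_0))\,\xi\big)
=\sigma(\gamma_1)\circ\Upsilon(\xi)\circ\sigma(\gamma_0)$.
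\end{lemma}

\begin{proof}
The operators $\sigma(R\gamma_0)$ and $\sigma(\gamma_1)$ are even, so they act
on the respective factors of $\xi=u\wedge u'$ with no extra sign. It remains to
show that
$\langle\sigma(\gamma_0)v,u\rangle=\langle v,\sigma(R\gamma_0)u\rangle$, and it
suffices to take $\gamma_0=u_{pq}$. Passing from $\cZ_0$ to $-\cZ_0$ negates
$o$, $\varepsilon_j$ and $\iota_j$, so
$\bar c_p=o(p)\varepsilon_{M(p)}-\iota_{M(p)}$. By the Leibniz rule,
$\langle c_pv,u\rangle=(-1)^{\deg v}\langle v,\bar c_pu\rangle$. Applying this
twice to $v'=c_q^{-1}v$ gives
\[
\langle c_pv',u\rangle=(-1)^{\deg v'}\langle v',\bar c_pu\rangle
=\langle v,\bar c_q^{-1}\bar c_pu\rangle,
\]
which is the claim, by \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grading}]
By Proposition~\ref{prop:key} for $\cH_\dr$, the group $P$ fixes $[\bx_0]$, and
the equivariant map $\Phi(\gamma P)=\sigma(\gamma)[\bx_0]$ on $\cS$ sends
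$\gr'(\bx)$ to $[\bx]$. Apply $\Upsilon\circ\Phi$ to \eqref{eq:rule}. By
Lemma~\ref{lem:adjoint},
\begin{equation}\label{eq:applied}
\sigma(\gr'(b))\circ\Upsilon([\by])=
(-1)^{n-1}\,\Upsilon([\bx])\circ\sigma(\gr'(a_1))\circ\dots\circ
\sigma(\gr'(a_n)).
\end{equation}
By Lemma~\ref{lem:algebra}, each side sends $e_{\bs(\by)}$ to
$\pm f_{\bt(\bx)}$. Comparing the signs gives
\begin{equation}\label{eq:graded}
|b|+|\by|=|\bx|+|a_1|+\dots+|a_n|+n-1,
\end{equation}
so $\CFDA(\cH)$ is a $\Ztwo$-graded bimodule.

For invariance, take an equivalence $\psi$ as in (G2). The two diagrams give two
equivariant maps $\Phi,\Phi'$ from $\cS$ to the signed monomials. If $\psi=0$
there is nothing to prove. Otherwise choose a term of $\psi$, and let
$\zeta\in\cS$ be the common value of the two sides of its grading relation.
Evaluate $\Phi$ on the side containing $\bx$, and $\Phi'$ on the side containing
$\by$. As in \eqref{eq:applied}, both $\Upsilon(\Phi(\zeta))$ and
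$\Upsilon(\Phi'(\zeta))$ send $e_{\bs(\by)}$ to $\pm f_{\bt(\bx)}$. Thus
$\Phi'(\zeta)=\pm\Phi(\zeta)$, and $\Phi'=\pm\Phi$ because $\cS$ is transitive.
After a grading shift we have $\Phi'=\Phi$. Then $\psi$ satisfies
\eqref{eq:graded} with $n$ in place of $n-1$, that is, it has degree zero.
\end{proof}

\begin{remark}
These are the gradings of \cite[Section 3]{HLW}. For the algebra this is the
last formula in Lemma~\ref{lem:algebra}. For the bimodule, let $\kappa$ be the
wedge product of the $m=g-k_0-k_1$ $\alpha$-circles and let $\bar\bt$ be the
complement of $\bt$. Write
$\omega(\bx)=\epsilon\, f_{\bar\bt}\wedge\kappa\wedge(-1)^{|\bs|}e_\bs$, so that
$\epsilon$ is the sign of the permutation of $\bx$ times its local signs.
Substituting in \eqref{eq:def} gives
$(-1)^{|\bx|}=\pm\epsilon\,(-1)^{N+m|\bs|}$, where $N$ counts the pairs $j<j'$
with $j\notin\bt$ and $j'\in\bt$, and the sign $\pm$ is independent of $\bx$.
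This is the formula that defines $\gr_{DA}$ there.
\end{remark}

\section{Decategorification}\label{sec:cat}

\subsection{The Grothendieck group}
Let $K_0(\cA(\cZ))$ be the Grothendieck group of the homotopy category of
finitely generated, bounded, $\Ztwo$-graded type D structures over $\cA(\cZ)$.
Let $P_\bs$ be the structure with one even generator, in idempotent $I(\bs)$,
and with $\delta^1=0$.

\begin{lemma}[Petkova]\label{lem:K0}
The map $[N]\mapsto\sum_\bs\chi(I(\bs)N)\,e_\bs$ is an isomorphism from
$K_0(\cA(\cZ))$ to $\Lambda^*H_1(F(\cZ))$.
\end{lemma}

\begin{proof}
Discarding the terms of $\delta^1$ with non-idempotent coefficients makes
$I(\bs)N$ a chain complex, compatibly with morphisms and homotopies. So
$\chi(I(\bs)N)$ is homotopy invariant and additive on mapping cones. A bounded
$N$ is filtered by the kernels of the iterates $\delta^n$, and the subquotients
have $\delta^1=0$. Hence the classes $[P_\bs]$ generate, and they map to the
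basis $e_\bs$.
\end{proof}

\subsection{The sum of the generators}

\begin{lemma}[Petkova]\label{lem:kernel}
Let $\cH$ be as in Section~\ref{sub:diagrams}, representing a manifold $X$, and
let $\Gamma$ be the kernel of $H_1(\partial X)\to H_1(X)$. If
$H_1(X,\partial X)$ is finite, then
$\sum_\bx[\bx]=\pm\#H_1(X,\partial X)\cdot|\Gamma|$.
\end{lemma}

\begin{proof}
Define $b=(b_1,\dots,b_g)\colon U\to\Z^g$ by $b_i(\alpha)=\alpha\cdot\beta_i$.
Let $\pi\colon U\to H_1(\partial X)$ be the projection that kills the circles.
The capped-off Heegaard surface splits $X$ into the $\beta$-handlebody $X_\beta$
and a compression body $C$. The group $H_2(C,\partial C)$ is freely generated by
the disks bounded by the $\alpha$-circles and the vertical annuli over the
closed-up $\alpha$-arcs, so we may identify it with $U$. Also
$H_1(X_\beta)=\Z^g$, by intersection with the $\beta$-circles. The sequence of
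the triple $(X,\,X_\beta\amalg\partial X,\,\partial X)$ now reads
\[
0\to H_2(X,\partial X)\to U\xrightarrow{\ b\ }\Z^g\to H_1(X,\partial X)\to0 .
\]
On $\ker b=H_2(X,\partial X)$ the map $\pi$ is the boundary map, so
$\pi(\ker b)=\Gamma$. Both $\ker b$ and $\Gamma$ have rank $k$.

We compute $\theta=\pi(\iota_{b_g}\cdots\iota_{b_1}\Omega)$ in two ways. First
expand each $b_i$ as a sum over the intersection points on $\beta_i$. A term
survives when it uses no $\alpha$-curve twice and uses every $\alpha$-circle.
Thus $\theta=\sum_\bx[\bx]$. Second, write
$\Omega=v_1\wedge\dots\wedge v_{g+k}$ for a basis of $U$ whose last $k$ members
span $\ker b$. Then
\[
\theta=\det\big(b_i(v_j)\big)_{i,j\le g}\;
\pi(v_{g+1})\wedge\dots\wedge\pi(v_{g+k})=\pm\#(\coker b)\cdot|\Gamma| .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:donaldson}]
Since $\cH$ is admissible, $\CFDA(\cH)$ is bounded. By \eqref{eq:graded}, the
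functor $\CFDA(\cH)\boxtimes-$ preserves graded type D structures, the grading
of a tensor being the sum of the gradings. The generators of
$\CFDA(\cH)\boxtimes P_\bs$ are the $\bx$ with $\bs(\bx)=\bs$. By
Lemma~\ref{lem:K0} and \eqref{eq:def},
\begin{equation}\label{eq:K0}
K_0(\CFDA(\cH))=\sum_\bx\Upsilon([\bx]).
\end{equation}
Now $W$ is obtained from $W_\dr$ by attaching a $2$-handle along a separating
curve. This changes neither $H_1$ of the manifold nor $H_1$ of its boundary. So
$H_1(W_\dr,\partial W_\dr)=0$, and the two manifolds have the same kernel
$\Gamma$. By Lemma~\ref{lem:kernel}, the right side of \eqref{eq:K0} is
$\pm\Upsilon(|\Gamma|)=\pm\FDA(W)$.
\end{proof}

\subsection{Hochschild homology and the proof of Theorem~\ref{thm:main}}
Let $W$ come from $(Y,K,F^\circ)$. Fix the sign of $\FDA(W)$ by
Proposition~\ref{prop:trace}. Then choose $\Omega$ so that
Theorem~\ref{thm:donaldson} holds with a plus sign. Let $\mathfrak{D}_i$ be the
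set of generators with $\bs(\bx)=\bt(\bx)$ and $|\bs(\bx)|=k+i$. Taking traces
in \eqref{eq:K0} gives
\begin{equation}\label{eq:diag}
\sum_{\bx\in\mathfrak{D}_i}(-1)^{|\bx|}=\Tr\alpha_{i,W}=(-1)^ia_i .
\end{equation}
We use three further facts from \cite{LOTbi}: its Proposition 2.3.54, the
self-gluing construction of its Section 5, and the ungraded part of its
Theorem 14.
\begin{enumerate}
\item[(H1)] $\HH_*(\CFDA(\cH,i))$ is the homology of a complex with basis
$\mathfrak{D}_i$. The differential is a sum of composites of structure maps, in
which the last algebra output is an idempotent and all other outputs are fed
back as inputs.
\item[(H2)] Glue the two boundary circles of $\cH$ together, surger along the
closed-up arc, and place basepoints $z,w$ in the two new disks. The result is a
doubly pointed diagram $\cH^\circ$ for $(Y,K)$.
\item[(H3)] $\HH_*(\CFDA(\cH,i))\cong\HFK(Y,K,i)$ as vector spaces.
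\end{enumerate}

The next lemma is well known \cite{OSknot,Rasmussen}. We deduce it from
\eqref{eq:diag}, so that the proof of Theorem~\ref{thm:main} does not assume it.

\begin{lemma}\label{lem:HFK}
With the Maslov grading, $\HFK(Y,K,i)$ has Euler characteristic $a_i$.
\end{lemma}

\begin{proof}
The generators of $\cH^\circ$ are the elements of $\bigcup_i\mathfrak{D}_i$, and
the arcs $-e_j$ and $f_j$ join to form an oriented $\alpha$-circle. Write
$\Omega=\kappa\wedge\Omega_0\wedge\Omega_1$, with $\kappa$ a signed wedge
product of the $\alpha$-circles of $\cH$. For $\bx\in\mathfrak{D}_i$ and
$\bs=\bs(\bx)$, write
\[
\omega(\bx)=\epsilon\;\kappa\wedge(-1)^{|\bs|}e_\bs\wedge f_\bs^\perp .
\]
Up to an overall sign, $\epsilon$ is the intersection sign of $\bx$ in
$\cH^\circ$, and so gives the parity of its Maslov grading. Since
$e_\bs^\perp\wedge f_\bs$ has even degree, the equation
$\omega(\bx)\wedge[\bx]=\Omega$ says that $\epsilon=(-1)^{|\bx|+k+i}$.

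The seam of the gluing is an arc from $z$ to $w$. It misses the $\beta$-circles,
and the $\alpha$-circles cross it exactly where they pass between right and left
arcs. So for a domain $B$ from $\bx$ to $\by$ in $\cH^\circ$ we have
$n_z(B)-n_w(B)=\pm(|\bs(\bx)|-|\bs(\by)|)$, with a fixed sign. The Alexander
grading on $\mathfrak{D}_i$ is therefore $\pm i+d$ for a constant $d$. By
\eqref{eq:diag} and the symmetry of $\Delta_K$, the graded Euler characteristic
of $\HFK(Y,K)$ is $\pm t^d\Delta_K(t)$. The symmetry of $\HFK$ forces $d=0$, and
$\chi(\HF(Y))=1$ forces the plus sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The left arrow is Theorem~\ref{thm:donaldson}, the bottom arrow is
Proposition~\ref{prop:trace}, and the right arrow is Lemma~\ref{lem:HFK}.

It remains to see that (H3) holds with gradings. A composite of $r$ structure
maps in (H1) has $r-1$ algebra inputs in all, so summing \eqref{eq:graded} shows
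that it is odd. Thus $\HH_*(\CFDA(\cH,i))$ is $\Ztwo$-graded, and by
\eqref{eq:diag} its Euler characteristic is $\Tr\alpha_{i,W}=(-1)^ia_i$. By
Lemma~\ref{lem:HFK}, this is also the Euler characteristic of $\HFK(Y,K,i)$ when
graded by the Maslov grading plus $i$. Two $\Ztwo$-graded vector spaces with the
same dimension and the same Euler characteristic are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seifert}]
By Theorem~\ref{thm:donaldson} the bimodule determines $\pm|\Gamma|$, and hence
the direct summand $\Gamma\subset H\oplus H$. The matrix $J$ is read off from
the pointed matched circle. Then \eqref{eq:Gamma} determines $V$, and $tV-V^T$
presents the Alexander module.
\end{proof}

\appendix
\section{The grading of a domain}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Call a domain $B\in\pi_2(\bx,\by)$ \emph{good} if $\sigma(h(B))[\bx]=[\by]$. By
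\eqref{eq:concat}, the negative of a good domain is good, and if two of $B$,
$B'$ and $B*B'$ are good then so is the third. We show that provincial domains
and half-strips are good, and that after finger moves they generate all domains.
No admissibility is needed.

\smallskip\noindent\emph{Step 1: provincial domains are good.}
Suppose that $\partial^\partial B=0$. Then $\bx$ and $\by$ occupy the same arcs,
and $h(B)=\lambda^{-\mu}$ with $\mu=e(B)+n_\bx(B)+n_\by(B)$. Close up $\cH$ with
any bordered diagram that has a generator $\bv$ on the complementary arcs. (Such
a generator exists once every $\beta$-circle of that diagram has been isotoped
to meet every $\alpha$-curve.) By Lipshitz's formula
\cite[Corollary 4.10]{Lipshitz}, $\mu$ is the Maslov index of $B$ as a domain
from $\bx\cup\bv$ to $\by\cup\bv$. In a closed diagram, the index is even
exactly when the two generators have the same intersection sign
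\cite[Section 5]{OSprop}. That sign is the sign of the permutation times the
product of the local signs, up to a constant. The points of $\bv$ contribute
equally to both, so $\omega(\by)=(-1)^\mu\omega(\bx)$. Hence
$[\by]=(-1)^\mu[\bx]$, as required.

\smallskip\noindent\emph{Step 2: half-strips are good.}
A \emph{half-strip} $Q\in\pi_2(\bx,\by)$ is an embedded rectangle with corners
$x_i,p,q,y_i$, of the following form. The side from $p$ to $q$ is a positively
oriented chord of $\partial\cH$, the opposite side lies on $\beta_i$, and the
other two sides lie on $\alpha$-arcs. The remaining points of $\bx$ and $\by$
agree and lie outside $Q$. Other curves are allowed to cross $Q$.

We have $e(Q)=0$ and $n_\bx(Q)=n_\by(Q)=\frac14$, so $g'(Q)=u_{pq}$. By
\eqref{eq:R}, $\sigma(h(Q))=c_q^{-1}c_p$, where the operators are those of
$\cZ=-\partial\cH$. We must therefore show that $c_p[\bx]=c_q[\by]$.

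The arcs through $p$ and $q$, oriented towards these points, are
$o(p)e_{M(p)}$ and $o(q)e_{M(q)}$. With these orientations $\beta_i$ crosses the
two $\alpha$-sides of $Q$ with the same sign. So there is a single signed
monomial $v$ with
\[
\omega(\bx)=v\wedge o(p)e_{M(p)},\qquad \omega(\by)=v\wedge o(q)e_{M(q)} .
\]
Since $e_{M(p)}$ does not occur in $[\bx]$, we have
$c_p[\bx]=o(p)e_{M(p)}\wedge[\bx]$, and so $v\wedge c_p[\bx]=\Omega$. In the
same way $v\wedge c_q[\by]=\Omega$. Only one signed monomial has this property,
so $c_p[\bx]=c_q[\by]$.

\smallskip\noindent\emph{Step 3: finger moves create half-strips.}
Consider a finger move that pushes a $\beta$-circle across an $\alpha$-curve,
away from the boundary and from the existing intersection points. Generators and
domains persist, and $[\bx]$, $n_\bx(B)$, $n_\by(B)$ and $\partial^\partial B$
do not change. Nor does $e(B)$. Indeed, the new bigon and the region cut by the
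finger each gain $\frac12$ in Euler measure, and the other two regions at a new
crossing each lose $\frac12$. These are the two pairs of opposite quadrants at
that crossing, and the multiplicities of $B$ on the two pairs have equal sums.
So finger moves do not affect whether a domain is good.

Let $\by$ be a generator and let $p\neq q$ be marked points. Suppose that $y_i$
lies on the arc ending at $p$, and that no other point of $\by$ lies on the arc
ending at $q$. Let $\ell$ be the embedded path that runs along the $\alpha$-arc
from $y_i$ to $p$, and then along $\partial\cH\smallsetminus z$ to $q$. Starting
next to $y_i$, push a thin finger of $\beta_i$ alongside $\ell$ until it has
crossed the arc ending at $q$. Any $\beta$-strands in the way are pushed ahead
of it. The thin strip between $\ell$ and the near edge of the finger is a
half-strip. It joins $\by$, in one direction or the other, to a generator $\by'$
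in which $y_i$ has been replaced by a new intersection point near $q$. Negating
it if necessary, we get a good domain $Q\in\pi_2(\by,\by')$ with
$\partial(\partial^\partial Q)=q-p$. Call this a \emph{hop from $p$ to $q$}.

\smallskip\noindent\emph{Step 4: induction.}
For $B\in\pi_2(\bx,\by)$, consider the $0$-chain
$D=\partial(\partial^\partial B)$ on the marked points. We induct, over all
diagrams, on the sum of the absolute values of its coefficients. If $D=0$ then
$\partial^\partial B=0$, because $B$ misses $z$, and Step 1 applies.

Suppose that $D\ne0$. It suffices to find a point $p$ with positive coefficient,
a point $q$ with negative coefficient, and a sequence of hops starting at $\by$
that adds $q-p$ to $D$. The concatenation of $B$ with these hops is then good by
induction, and hence so is $B$.

The coefficients of $D$ at the two ends of an arc sum to $1$ if only $\by$
occupies the arc, to $-1$ if only $\bx$ does, and to $0$ otherwise. If $\bx$ and
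$\by$ occupy different sets of arcs, we can thus choose $p$ on an arc occupied
only by $\by$ and $q$ on an arc occupied only by $\bx$, and hop from $p$ to $q$.
If they occupy the same arcs, we can choose $p$ and $q$ to be the two ends of
one arc. When $\by$ occupies this arc, hop from $p$ to $q$. When it does not,
let $r$ be an end of an occupied arc, which exists because $k>0$. Hop from $r$
to $q$, and then from $p$ to $r$.
\end{proof}

\begin{thebibliography}{HLW17}

\bibitem[Don99]{Donaldson}
S.~K. Donaldson, \emph{Topological field theories and formulae of Casson and
Meng--Taubes}, Proceedings of the Kirbyfest, Geom. Topol. Monogr. \textbf{2}
(1999), 87--102.

\bibitem[FJR11]{FJR}
S.~Friedl, A.~Juh\'asz, and J.~Rasmussen, \emph{The decategorification of
sutured Floer homology}, J. Topol. \textbf{4} (2011), 431--478.

\bibitem[FN91]{FN}
C.~Frohman and A.~Nicas, \emph{The Alexander polynomial via topological quantum
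field theory}, Differential geometry, global analysis, and topology, CMS Conf.
Proc. \textbf{12} (1991), 27--40.

\bibitem[HLW17]{HLW}
J.~Hom, T.~Lidman, and L.~Watson, \emph{The Alexander module, Seifert forms, and
categorification}, J. Topol. \textbf{10} (2017), 22--100; arXiv:1501.04866.

\bibitem[HR15]{HR}
Y.~Huang and V.~G.~B. Ramos, \emph{A topological grading on bordered Heegaard
Floer homology}, Quantum Topol. \textbf{6} (2015), 403--449.

\bibitem[Lip06]{Lipshitz}
R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology},
Geom. Topol. \textbf{10} (2006), 955--1096; correction, Geom. Topol.
\textbf{18} (2014), 17--30.

\bibitem[LOT15]{LOTbi}
R.~Lipshitz, P.~S. Ozsv\'ath, and D.~P. Thurston, \emph{Bimodules in bordered
Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.

\bibitem[LOT18]{LOT}
R.~Lipshitz, P.~S. Ozsv\'ath, and D.~P. Thurston, \emph{Bordered Heegaard Floer
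homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem[Man24]{Manion}
A.~Manion, \emph{On the decategorification of some higher actions in Heegaard
Floer homology}, Algebr. Geom. Topol. \textbf{24} (2024), 1157--1182.

\bibitem[MR26]{MR}
A.~Manion and E.~Rutter, \emph{A symmetric monoidal Frohman--Nicas TQFT for
sutured manifolds}, arXiv:2602.13552.

\bibitem[OS04a]{OSknot}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv.
Math. \textbf{186} (2004), 58--116.

\bibitem[OS04b]{OSprop}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold
invariants: properties and applications}, Ann. of Math. \textbf{159} (2004),
1159--1245.

\bibitem[Pet18]{Petkova}
I.~Petkova, \emph{The decategorification of bordered Heegaard Floer homology},
Israel J. Math. (2018); arXiv:1212.4529.

\bibitem[Pet22]{PetkovaAbs}
I.~Petkova, \emph{An absolute $\Z/2$ grading on bordered Heegaard Floer
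homology}, New York J. Math. \textbf{28} (2022), 90--116.

\bibitem[Ras03]{Rasmussen}
J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard
University, 2003.

\end{thebibliography}

\end{document}
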